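\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\om}{\omega}
\newcommand{\z}{\zeta}
\newcommand{\vp}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letterlemma}{Lemma}
\renewcommand{\theletterlemma}{\Alph{letterlemma}}
\numberwithin{equation}{section}

\begin{document}

\title[Littlewood--Paley formulas for arbitrary weights]{Littlewood--Paley formulas for Bergman spaces induced by arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the weights $\om$ on the unit disc for which the Littlewood--Paley formula of order $k$ holds in the Bergman space $A^p_\om$. The result covers all $0<p<\infty$ and $k\in\N$, and nothing is assumed about $\om$. Such a weight need not be doubling, but it always becomes doubling after multiplication by $|e^g|^p$ for a suitable analytic function $g$. The characterization consists of a Carleson condition, an estimate for point evaluations, and an isoperimetric inequality in the metric $(|g'(z)|+(1-|z|^2)^{-1})|dz|$. As an application, we describe the bounded integration operators and their resolvent sets whenever the first order formula holds.
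\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\H(\D)$ be the space of analytic functions in the unit disc $\D$, and let $dA=dx\,dy/\pi$. By a weight we mean a function $\om\ge0$ with $0<\int_\D\om\,dA<\infty$, and we identify it with the measure $\om\,dA$. For $0<p<\infty$, the Bergman space $A^p_\om$ is the set of $f\in\H(\D)$ with
$$
\|f\|_{A^p_\om}^p=\int_\D|f|^p\om\,dA<\infty.
$$
This paper determines, for each $k\in\N$, the weights that satisfy the Littlewood--Paley formula
\begin{equation}\label{LP}
\|f\|^p_{A^p_\om}\asymp\int_\D|f^{(k)}(z)|^p(1-|z|)^{kp}\om(z)\,dA(z)+\sum_{j=0}^{k-1}|f^{(j)}(0)|^p,\quad f\in\H(\D).
\end{equation}
Both sides are allowed to be infinite. The formula is a basic tool in operator theory on $A^p_\om$. Non-radial weights arise even in the study of the classical spaces, because the spectrum of an integration operator is determined by the validity of \eqref{LP} for a family of such weights \cite{AC}.

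Pel\'aez and R\"atty\"a showed that a radial weight satisfies \eqref{LP} exactly when it belongs to the two-sided doubling class $\mathcal D$ \cite[Theorem~5]{PR21}. In the non-radial case, Aleman and Constantin proved the formula for Bekoll\'e--Bonami weights \cite[Theorem~3.1]{AC}. Aleman, Pott and Reguera proved that the condition $B_\infty$ is necessary and sufficient among weights that are essentially constant on hyperbolic discs of a fixed radius \cite{APR}. Further sufficient conditions were found by Bao, Wulan and Zhu \cite{BWZ}. The starting point of the present work is \cite{PR}, where Pel\'aez and R\"atty\"a established \eqref{LP} in a larger class $\mathcal B_\infty(\mathcal D)$, whose members may vanish on sets of positive area, and pointed out that the problem is not well understood for general weights.

For an arc $I\subset\partial\D$ of normalized length $|I|$, let $S(I)=\{re^{it}:e^{it}\in I,\ 1-|I|\le r<1\}$ be its Carleson square. Let $tI$ be the concentric arc of length $\min\{t|I|,1\}$. We write $S(a)=S(I_a)$, where $I_a$ has centre $a/|a|$ and length $1-|a|$, and $S(0)=\D$. A weight $\sigma$ is doubling, written $\sigma\in\DD(\D)$, if $\sigma(S(2I))\lesssim\sigma(S(I))$ for all arcs $I$. The Bekoll\'e--Bonami weights and the weights in $\mathcal B_\infty(\mathcal D)$ are doubling. As in \cite{PR}, we put $\widetilde\sigma(z)=\sigma(S(z))/(1-|z|)^2$.

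Write $\delta(z)=1-|z|^2$. With a weight $\om$ and a function $g\in\H(\D)$ we associate
$$
\sigma=e^{p\Re g}\om,\qquad \rho=|g'|+\frac1\delta,\qquad M=\delta\rho.
$$
Let $d_\rho$ be the distance induced by the metric $\rho(z)|dz|$. For $\Omega\subset\D$, put $\partial_\rho\Omega=\{z:d_\rho(z,\partial\Omega)\le1\}$. A positive locally bounded function $w$ is called \emph{$\rho$-isoperimetric} if
\begin{equation}\label{iso}
\int_\Omega w\,dA\lesssim\int_{\partial_\rho\Omega}w\,dA
\end{equation}
for all open sets $\Omega$ with compact closure in the annulus $\{\frac12<|z|<1\}$. Our main result is the following.

\begin{theorem}\label{th:main}
Let $0<p<\infty$ and $k\in\N$, and let $\om$ be a weight. Then \eqref{LP} holds if and only if there exists $g\in\H(\D)$ with the following properties:
\begin{itemize}
\item[(a)] $\sigma\in\DD(\D)$, $|g''|\lesssim\rho^2$, and $\int_SM^{kp}\sigma\,dA\lesssim\sigma(S)$ for all Carleson squares $S$;
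\item[(b)] there exists $q\in(0,p)$ such that, for $j=0$ and $j=k$,
$$
\left(\frac{|F(z)|}{\rho(z)^j}\right)^q\lesssim\frac1{\sigma(S(z))}\int_\D\left(\frac{|F|}{\rho^j}\right)^qM^{jp}\sigma\,dA,\quad z\in\D,\quad F\in A^p_{\delta^{jp}\sigma};
$$
\item[(c)] the functions $w_j=e^{-p\Re g}\rho^{-jp}\,\widetilde\sigma$, $j=0,\dots,k-1$, are $\rho$-isoperimetric.
\end{itemize}
\end{theorem}

If $g=0$, then $\rho$ is the hyperbolic metric and $M=1$. In that case (a) says that $\om$ is doubling, (b) is the type of pointwise estimate derived in \cite{PR} from the hypothesis $\om\in\mathcal B_\infty(\mathcal D)$, and (c) takes the place of the reverse doubling condition.

Conditions (a) and (c) are geometric, whereas (b) concerns the norms of point evaluations. It cannot be omitted. Indeed, let $(a_n)$ be a maximal hyperbolically separated sequence, and choose $f\in\H(\D)$ with $f(a_n)=0$ and $f'(a_n)=\delta(a_n)^{-1-2/p}$. Spread the mass $\delta(a_n)^2$ over a sufficiently small disc about each $a_n$. The resulting weight satisfies (a) and (c) with $g=0$, as the constant weight does, but $f$ violates \eqref{LP} for $k=1$.

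The function $g$ cannot be omitted either. There are weights satisfying \eqref{LP} whose Bergman spaces are not induced by any doubling weight.

\begin{theorem}\label{th:example}
Let $\psi(z)=(1+i)\sqrt{(1+z)/(1-z)}$, write $\psi=x+iy$, and let
$$
\om=|\psi'|^2\exp\left(-x-y-\min\{x,y\}\right).
$$
Then, for each $0<p<\infty$, the formula \eqref{LP} holds with $k=1$, and no weight in $\DD(\D)$ induces an equivalent norm on $A^p_\om$.
\end{theorem}

The proof of Theorem~\ref{th:main} has three main ingredients. The first one produces $g$ from the function
$$
K_\om(z)=\sup\{|f(z)|^p:\|f\|_{A^p_\om}\le1\},
$$
which for $p=2$ is the Bergman kernel on the diagonal. Only one half of \eqref{LP} is needed for this.

\begin{theorem}\label{th:gauge}
Let $0<p<\infty$ and $k\in\N$, and let $\om$ be a weight such that
\begin{equation}\label{upper}
\int_\D|f^{(k)}|^p\delta^{kp}\om\,dA\lesssim\|f\|^p_{A^p_\om},\quad f\in\H(\D).
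\end{equation}
Then there exists $g\in\H(\D)$ such that
\begin{equation}\label{gauge}
\sigma=e^{p\Re g}\om\in\DD(\D)\quad\text{and}\quad K_\om(z)\asymp\frac{e^{p\Re g(z)}}{\sigma(S(z))},\quad z\in\D.
\end{equation}
\end{theorem}

We will see that if \eqref{LP} holds, then every $g$ satisfying \eqref{gauge} has the properties (a)--(c). We do not claim a characterization of \eqref{upper} alone. The proof of Theorem~\ref{th:gauge} combines an $L^p$ form of Misra's curvature inequality \cite{Mi} with the potential that Luecking introduced to describe zero sets \cite{Lu96}.

The second ingredient, Proposition~\ref{pr:improve}, lowers the exponent in a pointwise estimate. It uses Horowitz's random selection of zeros \cite{Ho}, in a form close to that of Korhonen and R\"atty\"a \cite{KR}. For the related passage to a smaller exponent in the theory of sampling measures, see \cite{Lu00}. The third ingredient is a $\overline\partial$-argument that turns a set violating \eqref{iso} into an analytic function violating \eqref{LP}. In the other direction we use the classical passage from isoperimetric to Poincar\'e inequalities due to Maz'ya and Cheeger \cite{Ch}.

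Theorem~\ref{th:main} applies to the operators $T_\vp f(z)=\int_0^zf(\z)\vp'(\z)\,d\z$, $\vp\in\H(\D)$. For $\om\in\mathcal B_\infty(\mathcal D)$, such an operator is bounded on $A^p_\om$ exactly when $\vp$ is a Bloch function, and its resolvent set is described in \cite[Theorem~5]{PR}. The next result treats all weights satisfying the first order formula.

\begin{theorem}\label{th:spectrum}
Let $\om$ satisfy \eqref{LP} with $k=1$, let $g$ satisfy \eqref{gauge}, and let $\vp\in\H(\D)$.
\begin{itemize}
\item[(i)] $T_\vp$ is bounded on $A^p_\om$ if and only if $|\vp'|\lesssim\rho$.
\item[(ii)] Let $T_\vp$ be bounded and $\alpha\in\mathbb C\setminus\{0\}$. Then $\alpha$ belongs to the resolvent set of $T_\vp$ if and only if $e^{p\Re(\vp/\alpha)}\om$ is integrable, $\rho\lesssim|g'-\vp'/\alpha|+1/\delta$, and $e^{p\Re(\vp/\alpha)}w_0$ is $\rho$-isoperimetric.
\end{itemize}
\end{theorem}

For the weight of Theorem~\ref{th:example}, the operator $T_\psi$ is bounded although $\psi$ is not a Bloch function; see \eqref{hardy}.

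Section~\ref{sec:weights} collects auxiliary results. Theorem~\ref{th:gauge} and Proposition~\ref{pr:improve} are proved in Section~\ref{sec:point}, Theorems~\ref{th:main} and~\ref{th:example} in Section~\ref{sec:LP}, and Theorem~\ref{th:spectrum} in Section~\ref{sec:spectra}.

We write $a\lesssim b$ when $a\le Cb$ with a constant that may depend on $p$, $k$, the weights and other fixed data, but not on the points, sets or test functions involved. The notation $a\asymp b$ means $a\lesssim b\lesssim a$. The letter $s$ stands for a sufficiently large exponent, fixed within each argument. Integrals with no indicated domain are taken over $\D$.

\section{Basic properties and lemmas on weights}\label{sec:weights}

Put
$$
b_a(z)=\frac{a-z}{1-\overline az},\quad \Delta(a,r)=\{|b_a|<r\},\quad \phi_a(z)=\frac{\delta(a)}{1-\overline az},\quad d\tau=\frac{dA}{\delta^2}.
$$
Then $\phi_a(a)=1$, $\delta(a)/2\le|\phi_a|\le2$ and $\delta|\phi_a|\le2\delta(a)$. Moreover, $|\phi_a|\asymp1$ on $S(a)$, $|\phi_a|\lesssim2^{-n}$ off $S(2^nI_a)$, and $|\phi_z|\lesssim|\phi_a|$ for $z\in S(a)$. We call a positive locally Lipschitz function $V$ \emph{tame} if $\delta|\nabla\log V|\lesssim1$. The function $|\phi_a(z)|$ is uniformly tame in each variable. If $t>0$, $s>t+1$ and $\sup_a\mu(\Delta(a,\frac12))<\infty$, then the Forelli--Rudin estimate \cite[Lemma~3.10]{Zhu} gives
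\begin{equation}\label{FR}
\int\left(\frac{\delta(\z)}{\delta(z)}\right)^t|\phi_z(\z)|^s\,d\mu(z)\lesssim1,\quad\z\in\D.
\end{equation}

Let $\sigma\in\DD(\D)$. Summing over the squares $S(2^nI_a)$ shows that $\int|\phi_a|^s\,d\sigma\asymp\sigma(S(a))$ for all large $s$; see \cite[Lemma~14]{KR}. We fix one such $s$ and denote this integral by $\Gamma(a)$. Thus $\Gamma$ is tame and $\Gamma(a)\asymp\sigma(S(a))$. A positive measure $\lambda$ is called \emph{$\sigma$-Carleson} if $\lambda(S)\lesssim\sigma(S)$ for all Carleson squares. Equivalently, $\int|\phi_a|^s\,d\lambda\lesssim\Gamma(a)$. The same summation gives
\begin{equation}\label{max}
\frac1{\Gamma(a)}\int|u||\phi_a|^s\,d\lambda\lesssim\M_\lambda u(a):=\sup_{S\ni a}\frac1{\sigma(S)}\int_S|u|\,d\lambda.
\end{equation}
The next lemma goes back to H\"ormander \cite{Hor}; compare \cite[Proposition~7]{PR}.

\begin{letterlemma}\label{le:A}
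If $\sigma\in\DD(\D)$, the measures $\lambda$ and $\lambda'$ are $\sigma$-Carleson, and $1<t<\infty$, then $\M_\lambda:L^t_\lambda\to L^t_{\lambda'}$ is bounded.
\end{letterlemma}

Indeed, the $L^\infty$ bound is trivial. The weak $(1,1)$ bound follows from the Vitali covering lemma for arcs and $\lambda'(S(5I))\lesssim\sigma(S(I))$, and Marcinkiewicz's theorem applies.

A continuous subharmonic function $U$ on $\D$ is called \emph{regular} if there are $r_0$ and $C$ such that, on each disc $\Delta(a,r_0)$, it differs from some harmonic function by at most $C$. The function $P$ below is Luecking's potential \cite{Lu96}, with a Riesz measure in place of a zero sequence.

\begin{lemma}\label{le:potential}
Let $U$ be regular, and let $\kappa=\Delta U/2\pi$ be its Riesz measure. Then
\begin{equation}\label{riesz}
\sup_{z\in\D}\int(1-|b_z|)^2\log\frac e{|b_z|}\,d\kappa<\infty.
\end{equation}
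Moreover, $U=\Re G+P+O(1)$, where $G\in\H(\D)$, $e^P$ is tame, and
\begin{equation}\label{P}
\partial_rP(z)\gtrsim\frac{|z|\,\kappa(\Delta(z,\frac12))}{\delta(z)},\qquad e^{P(a)-P(z)}\lesssim|\phi_a(z)|^{-C},\quad a,z\in\D.
\end{equation}
Here $\partial_r$ is the radial derivative.
\end{lemma}

\begin{proof}
By Jensen's formula, $\int_{\Delta(a,r)}\log(r/|b_a|)\,d\kappa\le2C$ for $r<r_0$. Hence $\kappa(\Delta(a,\frac12))\lesssim1$, and \eqref{riesz} follows because $\int(1-|b_z|)^2\,d\tau$ is a finite constant. Define
$$
P(z)=\frac{|z|^2}2\int|\phi_\z(z)|^2\,d\kappa(\z),\qquad R(z)=\int\left(\log\frac1{|b_\z(z)|}-\frac{1-|b_\z(z)|^2}2\right)d\kappa(\z).
$$
The function $R$ is bounded by \eqref{riesz}. Since $\Delta P=2\int|b_\z'|^2\,d\kappa(\z)$ and $\Delta R=\Delta P-2\pi\kappa$, the function $U-P+R$ is harmonic. Differentiation gives
$$
|\nabla P(z)|\lesssim\int\frac{\delta(\z)^2\,d\kappa(\z)}{|1-\overline\z z|^3}\lesssim\frac1{\delta(z)},\qquad
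\partial_rP(z)=|z|\int\frac{\delta(\z)^2\Re(1-\overline\z z)}{|1-\overline\z z|^4}\,d\kappa(\z).
$$
So $e^P$ is tame, and the first estimate in \eqref{P} holds. For the second, let $z^*$ be the point of $[0,z]$ with $1-|z^*|=\min\{1,|1-\overline az|\}$. Then $P(z)\ge P(z^*)$ and $1-|b_a(z^*)|^2\gtrsim|\phi_a(z)|$, and the estimate follows from the tameness of $e^P$.
\end{proof}

In the rest of this section we assume that $|g''|\lesssim\rho^2$. Then $\log\rho$, $\Re g$ and the logarithms of tame functions are Lipschitz with respect to $d_\rho$. Hence $\rho$, $e^{\Re g}$ and tame functions are essentially constant on $d_\rho$-balls of bounded radius. A ball of fixed radius centred at $z$ lies between two Euclidean discs centred at $z$ with radii comparable to $1/\rho(z)$. It is also contained in $\Delta(z,r)$ for a fixed $r<1$. Let $B(z)$ be the closed $d_\rho$-ball of radius one, which is compact and connected. Cauchy's estimates give
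\begin{equation}\label{cauchy}
|f^{(j)}(z)|\lesssim\rho(z)^j\sup_{B(z)}|f|\asymp\rho(z)^je^{\Re g(z)}\sup_{B(z)}|e^{-g}f|,\quad f\in\H(\D).
\end{equation}
We write $\osc u(z)=\sup\{|u(\z)-u(\xi)|:\z,\xi\in B(z)\}$.

\begin{lemma}\label{le:iso}
Let $w$ be $\rho$-isoperimetric.
\begin{itemize}
\item[(i)] Let $L\ge1$ be locally Lipschitz and $|\nabla\log L|\le\eta(L)\rho$, where $\eta(t)\to0$ as $t\to\infty$. Then $w/L$ is $\rho$-isoperimetric.
\item[(ii)] If $w$ is integrable, and is essentially constant on $d_\rho$-balls of bounded radius, then
$$
\int|h|^pw\,dA\lesssim|h(0)|^p+\int|h'|^p\rho^{-p}w\,dA,\quad h\in\H(\D).
$$
\end{itemize}
\end{lemma}

\begin{proof}
The condition \eqref{iso} is equivalent to
\begin{equation}\label{poincare}
\int uw\,dA\lesssim\int(\osc u)\,w\,dA
\end{equation}
for all continuous $u\ge0$ with compact support in $\{\frac12<|z|<1\}$. To get \eqref{poincare}, apply \eqref{iso} to $\{u>t\}$ and integrate in $t$. Conversely, apply \eqref{poincare} to $\min\{1,n\,d_\rho(\cdot,\D\setminus\Omega)\}$ and let $n\to\infty$.

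(i) Given $\varepsilon\in(0,1)$, the function $L_T=\max\{L,T\}$ satisfies $\osc\log L_T\le\varepsilon$ when $T$ is large. Then $\osc(u/L_T)\le3(\osc u+\varepsilon u)/L_T$. Apply \eqref{poincare} to $u/L_T$ and absorb the term containing $\varepsilon$. This gives \eqref{poincare} for $w/L_T\asymp w/L$.

(ii) Let $A=\max_{|z|\le3/4}|h|$ and $u=\min\{(|h|-A)_+,n\}^p$. Apply \eqref{poincare} to the product of $u$ and $\min\{1,(R-d_\rho(0,\cdot))_+\}$, and let $R\to\infty$. Since $w$ is integrable, \eqref{poincare} holds for $u$. For each $\varepsilon>0$ we have $\osc u\le\varepsilon u+C(\varepsilon)(\osc h)^p$. Absorbing the first term and letting $n\to\infty$, we obtain
$$
\int|h|^pw\,dA\lesssim A^p+\int\sup_{B(z)}\left(|h'|/\rho\right)^pw(z)\,dA(z).
$$
Finally, $A\le|h(0)|+\max_{|z|\le3/4}|h'|$, and the assertion follows from the sub-mean value property of $|h'|^p$ on discs of radius comparable to $1/\rho$.
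\end{proof}

\section{Point evaluations}\label{sec:point}

\begin{proof}[Proof of Theorem~\ref{th:gauge}]
Write $\|\cdot\|=\|\cdot\|_{A^p_\om}$ and $K=K_\om$.

\emph{Step 1: division by a Blaschke factor.} Differentiating $\z\mapsto(b_a(\z)-b_a(z))^kf(\z)$ $k$ times at $\z=z$ gives
$$
k!\,(b_a')^kf=\sum_{j=0}^k(-1)^j\binom kjb_a^j\,(b_a^{k-j}f)^{(k)}.
$$
Since $\delta|b_a'|=1-|b_a|^2$, the hypothesis \eqref{upper} yields
$$
\int_{\Delta(a,\varepsilon)}|f|^p\om\,dA\le C\|b_af\|^p+C\varepsilon^{kp}\|f\|^p,\quad f\in A^p_\om,\quad0<\varepsilon<\tfrac12.
$$
Off this disc, $|f|\le|b_af|/\varepsilon$. Fixing a small $\varepsilon$, we get $\|f\|\le C_1\|b_af\|$ with $C_1$ independent of $a$. If $f\in A^p_\om$ vanishes at $a$, then $f/b_a\in A^p_\om$ because $\om$ is integrable, and hence
\begin{equation}\label{division}
\|f/b_a\|\le C_1\|f\|.
\end{equation}

\emph{Step 2: $\log K$ is finite and regular.} Let $a\in\D$ belong to the support of $\om$, and suppose that $K(a)=\infty$. Put $h_0=1$ and $h_{j+1}=(h_j-e_j)/b_a$, where $e_j\in A^p_\om$ satisfies $e_j(a)=h_j(a)$ and has norm as small as we please. Then $1=b_a^nh_n+\sum_{j<n}b_a^je_j$. By \eqref{division}, letting the norms of the $e_j$ tend to zero gives $\om(\Delta(a,r))\le(rC_1)^{np}\om(\D)$ for every $n$. This is false for $r<1/C_1$. Thus $K$ is finite at some point.

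Now let $a$ be any point with $K(a)<\infty$, and choose $F$ with $\|F\|=1$ and $|F(a)|^p\ge K(a)/2$. For $f\in A^p_\om$, define
$$
f_0=f,\qquad c_j=f_j(a)/F(a),\qquad f_{j+1}=(f_j-c_jF)/b_a.
$$
Then $|c_j|^p\le2\|f_j\|^p$, and \eqref{division} gives $\|f_j\|\le C_2^j\|f\|$. The series $\sum c_jb_a^j$ is the expansion of $f/F$ at $a$, and it converges in $\Delta(a,1/C_2)$. Hence, with $r_0=\min\{\frac14,\frac1{2C_2}\}$,
\begin{equation}\label{local}
|F|^p\le K\lesssim|F|^p\quad\text{on }\Delta(a,r_0).
\end{equation}
As $r_0$ does not depend on $a$, the function $K$ is finite and locally bounded in all of $\D$. So the unit ball of $A^p_\om$ is a normal family, the supremum defining $K$ is attained, and $\log K$ is continuous and subharmonic. Since $K>0$, \eqref{local} shows that $\log K$ is regular.

\emph{Step 3: a curvature estimate.} Put $U=\log(\delta K)$ and $\nu=K\om$. Fix $a$, and let $\|F\|=1$ and $|F(a)|^p=K(a)$. For $|\z|=r$, the test function $F(1-\overline\z b_a)^{-2/p}$ shows that
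$$
K(b_a(\z))\ge\frac{|F(b_a(\z))|^p}{(1-r^2)^2}\left(\int\frac{|F|^p\om}{|1-\overline\z b_a|^2}\,dA\right)^{-1}.
$$
Take logarithms and average over $|\z|=r$. The mean of $\log\delta(b_a(\z))$ is $\log\delta(a)+\log(1-r^2)$, and the mean of $|1-\overline\z b_a|^{-2}$ is $(1-r^2|b_a|^2)^{-1}$. By the subharmonicity of $\log|F|$ and the concavity of the logarithm,
\begin{align*}
\frac1{2\pi}\int_0^{2\pi}U(b_a(re^{it}))\,dt-U(a)&\ge-\log\int\frac{1-r^2}{1-r^2|b_a|^2}|F|^p\om\,dA\\
&\ge r^2\int(1-|b_a|^2)|F|^p\om\,dA.
\end{align*}
Harmonic functions have the mean value property on these circles, so $U$ is subharmonic by the maximum principle. It is regular by Step~2. Let $\kappa$ be its Riesz measure. For $r=r_0$, Jensen's formula and \eqref{local} give
$$
\nu(\Delta(a,r_0))\lesssim\int_{\Delta(a,r_0)}\log\frac{r_0}{|b_a|}\,d\kappa.
$$
Integrating over $a\in\Delta(z,r_0/2)$ with respect to $\tau$, we obtain
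\begin{equation}\label{curvature}
\nu(\Delta(z,r_0/2))\lesssim\kappa(\Delta(z,\tfrac12)),\quad z\in\D.
\end{equation}

\emph{Step 4: construction of $g$.} By Lemma~\ref{le:potential}, $U=p\Re g+P+O(1)$ for some $g\in\H(\D)$. The function $V=\delta e^{-P}$ is tame, $K\asymp e^{p\Re g}/V$, and $\sigma=e^{p\Re g}\om\asymp V\nu$. It remains to prove that $\sigma(S(a))\asymp V(a)$.

Let $J=CI_a$ with a large constant $C$. Fubini's theorem, \eqref{curvature} and \eqref{P} give
$$
\sigma(S(a))\lesssim\int_{S(J)}V(z)\,\nu(\Delta(z,r_0/2))\,d\tau(z)\lesssim\int_J\int_{1-|J|}^1e^{-P}\,\partial_rP\,dr\,dt\lesssim V(a).
$$
In particular, $\sigma$ is integrable. Since $V$ is tame, $\sigma(S(2^nI_a))\lesssim2^{nN}V(a)$ for some $N$. Fix $s>N$. The test function $e^g\phi_a^{s/p}$ shows that $V(a)\lesssim\int|\phi_a|^s\,d\sigma$. The part of this integral outside $S(2^nI_a)$ is at most $C2^{n(N-s)}V(a)$. Hence $V(a)\lesssim\sigma(S(2^nI_a))$ for some fixed $n$. Applying this to the arc $2^{-n}I_a$ and using tameness again, we get $V(a)\lesssim\sigma(S(a))$.
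\end{proof}

We turn to the change of exponent. Define
$$
\beta U(z)=\int_0^1\left(\frac1{2\pi}\int_0^{2\pi}U(b_z(re^{it}))\,dt\right)pr^{p-1}\,dr.
$$
If $U$ is subharmonic with Riesz measure $\kappa$, then Jensen's formula gives, wherever $U(z)>-\infty$,
\begin{equation}\label{beta}
\beta U(z)=U(z)+\frac1p\int\Lambda(|b_z|^p)\,d\kappa,\qquad\Lambda(x)=\log\frac1x-(1-x).
\end{equation}
Note that $\Lambda(x)\ge(1-x)^2/2$ on $(0,1]$, and that $\Lambda(x)\asymp(1-x)^2$ away from zero. For $F\in\H(\D)$, put $F^\star=\exp\beta(\log|F|)\ge|F|$.

\begin{proposition}\label{pr:improve}
Let $\mu$ be a weight such that $\int(F^\star)^p\,d\mu\le C_0\int|F|^p\,d\mu$ for all $F\in\H(\D)$. Then, for all $q<p$ sufficiently close to $p$,
$$
|H(a)|^q|\Phi(a)|^{p-q}\lesssim K_\mu(a)\int|H|^q|\Phi|^{p-q}\,d\mu,\quad a\in\D,
$$
whenever $H,\Phi\in A^p_\mu$ and $\Phi$ has no zeros.
\end{proposition}

\begin{proof}
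Put $\theta=q/p$. We may assume that $H(a)\ne0$. Let $(z_n)$ be the zeros of $H$, repeated according to multiplicity. Since $H^\star$ is finite $\mu$-almost everywhere, \eqref{beta} gives $\sum(1-|z_n|)^2<\infty$. Let $\xi_n\in\{0,1\}$ be independent random variables with mean $\theta$. The series $\sum(\xi_n-\theta)\log|b_{z_n}|$ has independent terms of mean zero, whose squared norms in $L^2(\{|z|<r\})$ are summable for each $r<1$. It therefore converges almost surely in these spaces, and its tails, being harmonic, converge locally uniformly. Comparing Riesz measures, we see that
$$
\theta\log|H|+\sum_n(\xi_n-\theta)\log|b_{z_n}|=\log|H_\theta|
$$
for a random function $H_\theta\in\H(\D)$ having the zeros $z_n$ with $\xi_n=1$.

Fix a point $z$ with $H(z)\ne0$, and put $x_n=|b_{z_n}(z)|^p$ and $y_n=1-\theta(1-x_n)$. At this point $(H^\star)^p=|H|^p\exp\sum\Lambda(x_n)$, $\E\log|H_\theta|=\theta\log|H|$, and $\E\log H_\theta^\star=\theta\log H^\star$. By Jensen's inequality,
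\begin{equation}\label{jensen}
\E|H_\theta|^p\ge|H|^q,\qquad\E(H_\theta^\star)^p\ge(H^\star)^q.
\end{equation}
On the other hand, independence and Fatou's lemma give
$$
\E|H_\theta|^p\le|H|^q\prod_n\frac{y_n}{x_n^\theta}=(H^\star)^q\exp\Big(-\sum_n\Lambda(y_n)\Big).
$$
Choose $T>0$ with $C_0e^{-T}\le\frac12$, define $y\in(0,1)$ by $\Lambda(y)=T$, and assume that $1-\theta\le y/2$. If $\sum\Lambda(y_n)\le T$, then $y_n\ge y$ and $x_n\ge y/2$ for all $n$. In that case $\Lambda(x_n)\lesssim\Lambda(y_n)$, and so $H^\star\lesssim|H|$ at $z$. In all cases, therefore,
\begin{equation}\label{thin}
\E|H_\theta|^p\le C|H|^q+e^{-T}(H^\star)^q.
\end{equation}

Put $F=H_\theta\Phi^{1-\theta}$, $I=\int|H|^q|\Phi|^{p-q}\,d\mu$ and $J=\int(H^\star)^q|\Phi|^{p-q}\,d\mu$. The integral $J$ is finite by H\"older's inequality. By \eqref{jensen}, the hypothesis and \eqref{thin},
$$
J\le\E\int(F^\star)^p\,d\mu\le C_0\,\E\|F\|^p_{A^p_\mu}\le C_0CI+J/2.
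$$
Hence $J\lesssim I$ and $\E\|F\|^p_{A^p_\mu}\lesssim I$. Finally, $|H(a)|^q|\Phi(a)|^{p-q}\le\E|F(a)|^p\le K_\mu(a)\,\E\|F\|^p_{A^p_\mu}$.
\end{proof}

\section{Littlewood--Paley inequalities}\label{sec:LP}

In the proof of Theorem~\ref{th:main} we write $f=e^gF$, $\|F\|_\sigma^p=\int|F|^p\,d\sigma=\|f\|^p_{A^p_\om}$ and $\lambda=M^{kp}\sigma$. Suppose that (a) holds, and that the estimate in (b) holds for one of the two values of $j$. Apply it to $F\phi_z^{s/q}$ at the points of $B(z)$, and use \eqref{max} and Lemma~\ref{le:A} with $t=p/q$. We obtain
\begin{equation}\label{embedding}
\int\sup_{B(z)}\left(|F|/\rho^j\right)^pd\lambda'(z)\lesssim\int|F|^p\delta^{jp}\,d\sigma,\quad F\in\H(\D),
\end{equation}
for every $\sigma$-Carleson measure $\lambda'$.

\begin{proof}[Proof of Theorem~\ref{th:main}: sufficiency]
Assume (a)--(c). By \eqref{cauchy} and \eqref{embedding} with $j=0$,
$$
\int|f^{(k)}|^p\delta^{kp}\om\,dA\lesssim\int\sup_{B(z)}|F|^p\,d\lambda(z)\lesssim\|f\|^p_{A^p_\om}.
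$$
The derivatives at the origin are estimated in the same way, with a point mass in place of $\lambda$.

For the opposite inequality, consider the tame function
$$
\gamma(z)=\int\left(\frac{\delta(\z)}{\delta(z)}\right)^{kq}|\phi_z(\z)|^s\,d\lambda(\z).
$$
We have $\gamma\lesssim\Gamma$ because $\lambda$ is $\sigma$-Carleson. Condition (b) with $j=k$ and $F=\phi_z^{s/q}$, together with $1/\rho\le\delta$, gives $\Gamma\lesssim M^{kq}\gamma$. The measure $\gamma\,d\tau$ is $\sigma$-Carleson. Indeed, $|\phi_z|^s\lesssim|\phi_a|^{s/2}|\phi_z|^{s/2}$ for $z\in S(a)$, so \eqref{FR} yields
$$
\int_{S(a)}\gamma\,d\tau\lesssim\int|\phi_a|^{s/2}\,d\lambda\lesssim\Gamma(a).
$$

Put $m_j=e^{-p\Re g}\rho^{-jp}\gamma/\delta^2$. Since $\sigma(\Delta(z,\frac12))\lesssim\gamma(z)$, the sub-mean value property of $|F|^p$ gives the first of the inequalities
\begin{equation}\label{model}
\|f\|^p_{A^p_\om}\lesssim\int|f|^pm_0\,dA,\qquad\int|h|^pm_k\,dA\lesssim\int|h|^p\delta^{kp}\om\,dA,\quad f,h\in\H(\D).
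\end{equation}
The second is \eqref{embedding} with $j=k$ and $F=e^{-g}h$. Taking $j=0$ and $F=e^{-g}$ in \eqref{embedding} shows that $m_0$ is integrable. So is each $m_j\le m_0$.

Let $L=C\Gamma/\gamma$, with $C$ so large that $L\ge1$. This function is tame and $L\lesssim M^{kq}$, so $|\nabla\log L|\lesssim\rho/M\lesssim\rho L^{-1/(kq)}$. Since $m_j\asymp w_j/L$, condition (c) and Lemma~\ref{le:iso}(i) show that $m_j$ is $\rho$-isoperimetric for $j<k$. By Lemma~\ref{le:iso}(ii),
$$
\int|f^{(j)}|^pm_j\,dA\lesssim|f^{(j)}(0)|^p+\int|f^{(j+1)}|^pm_{j+1}\,dA,\quad j=0,\dots,k-1.
$$
These inequalities and \eqref{model} complete the proof of \eqref{LP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}: necessity]
Assume \eqref{LP}, and let $g$ be any function satisfying \eqref{gauge}. One exists by Theorem~\ref{th:gauge}. Put $D_gF=F'+g'F$, so that $f^{(j)}=e^gD_g^jF$. Then, for all $F\in\H(\D)$,
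\begin{equation}\label{LPg}
\|F\|_\sigma\asymp\|\delta^kD_g^kF\|_\sigma+\sum_{j<k}|F^{(j)}(0)|,\qquad|F(z)|^p\lesssim\frac{\|F\|_\sigma^p}{\Gamma(z)}.
\end{equation}

\emph{Step 1: proof of} (a). Let $Y_j=D_g^j1$, so that $D_g^nF=\sum_j\binom njY_jF^{(n-j)}$. The functions
$$
F_i(z)=\phi_a(z)^s\left(\frac{z-a}{\delta(a)}\right)^i,\quad i=0,\dots,k,
$$
satisfy $\|F_i\|_\sigma^p\lesssim\Gamma(a)$. On $S(a)$, the matrix $(\delta(a)^lF_i^{(l)})_{i,l=0}^k$ has bounded entries, and its determinant is a nonzero constant times $\phi_a^{s(k+1)}$. By Cramer's rule, $\delta(a)^{j-k}|Y_j|\lesssim\sum_i|D_g^kF_i|$ on $S(a)$. Hence \eqref{LPg} gives
\begin{equation}\label{bell}
\int_{S(a)}|\delta^kY_j|^p\,d\sigma\lesssim\delta(a)^{(k-j)p}\Gamma(a),\quad0\le j\le k.
\end{equation}
Summing over the squares $S(2^nI_a)$ gives the same bound for $\int|\phi_a|^{sp}|\delta^kY_j|^p\,d\sigma$.

We claim that for each $T$ there is $T'$ such that
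\begin{equation}\label{dichotomy}
M(a)\le T\quad\Longrightarrow\quad M\le T'\ \text{ on }\Delta(a,\tfrac12).
\end{equation}
It suffices to consider points $a$ so close to $\partial\D$ that $|z|\ge\frac12$ on $\Delta(a,\frac78)$. Let $H(z)=z^k\phi_a(z)^s/\delta(a)$, and let $F$ solve $D_gF=H$ with $F(0)=0$. Then $F$ vanishes to order $k+1$ at the origin, and
$$
|D_g^kF|=|D_g^{k-1}H|\lesssim|\phi_a|^s\sum_{j<k}\delta(a)^{j-k}|Y_j|.
$$
By \eqref{bell} and \eqref{LPg}, $\|F\|_\sigma^p\lesssim\Gamma(a)$, and so $|F|\lesssim1$ on $\Delta(a,\frac78)$. If $M(a)\le T$, then
$$
1\lesssim\delta(a)|H(a)|\le\delta(a)|F'(a)|+T|F(a)|\lesssim T\sup_{\Delta(a,1/2)}|F|.
$$
Thus the functions $F\circ b_a$ with $M(a)\le T$ form a normal family in $\{|z|<\frac78\}$, and none of its limits vanishes identically. Consequently there is $c(T)>0$ such that each $F$ satisfies $|F|\ge c(T)$ on some circle $\partial\Delta(a,r)$ with $\frac12<r<\frac34$. On this circle, $|g'|=|H-F'|/|F|\le C(T)/\delta(a)$. The maximum principle now gives \eqref{dichotomy}.

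By \eqref{dichotomy} and symmetry, there is $T_0$ such that $M>2$ on $\Delta(a,\frac12)$ whenever $M(a)>T_0$. For such $a$ and a suitable constant $C$, the function $\log(C\delta(a)|g'|)$ is positive and harmonic on this disc, and equals $\log M+O(1)$. If $M(a)\le T_0$, then $\rho\asymp1/\delta(a)$ on the disc. The function $\log\rho$ is subharmonic, since $\rho$ is a sum of two logarithmically subharmonic functions, and we conclude that it is regular. Harnack's inequalities in the first case, and Cauchy's estimate in the second, give
\begin{equation}\label{harnack}
M\lesssim M(a)^3\ \text{ on }\Delta(a,\tfrac14),\qquad|g''|\lesssim\epsilon\rho^2,\quad\text{where }\epsilon=\frac{\log(eM)}M\le1.
\end{equation}
It follows that
\begin{equation}\label{slow}
|\nabla\log\rho|+|\nabla\log M|\lesssim\epsilon\rho.
\end{equation}
By \eqref{cauchy} applied to $g''$, we have $|g^{(j)}|\lesssim\epsilon\rho^j$ for each $j\ge2$, and therefore $|Y_k-(g')^k|\lesssim\epsilon\rho^k$. Hence $M^k\lesssim1+\delta^k|Y_k|$, and \eqref{bell} with $j=k$ shows that $\lambda$ is $\sigma$-Carleson. This proves (a).

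\smallskip
\emph{Step 2: proof of} (b). Given $H\in\H(\D)$, let $F_H$ solve $D_g^kF_H=H$ with $F_H^{(j)}(0)=0$ for $j<k$. By \eqref{LPg} and \eqref{cauchy},
\begin{equation}\label{FH}
\|F_H\|_\sigma\lesssim\|\delta^kH\|_\sigma,\qquad|H(\z)|\lesssim\rho(\z)^k\sup_{B(\z)}|F_H|,
\end{equation}
and so
\begin{equation}\label{Kk}
|H(\z)|^p\lesssim\frac{\rho(\z)^{kp}}{\Gamma(\z)}\|\delta^kH\|_\sigma^p,\quad\z\in\D.
\end{equation}
We also note that, for $t>0$ and $z\in\D$,
\begin{equation}\label{star}
|H|^t\le\frac{A\rho^{kt}}{|\phi_z|^s\,\Gamma}\ \text{ on }\D\quad\Longrightarrow\quad H^\star(z)^t\lesssim\frac{A\rho(z)^{kt}}{\Gamma(z)}.
\end{equation}
To see this, take logarithms and apply $\beta$ at $z$. The harmonic function $\log|\phi_z|$ contributes zero. We have $\beta(\log\rho)\le\log\rho+C$ by \eqref{beta} and \eqref{riesz}, and $|\beta(\log\Gamma)-\log\Gamma|\le C$ by tameness.

Apply \eqref{Kk} to $F\phi_z^{s/p}$, and then use \eqref{star} with $t=p$. This gives
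$$
F^\star(z)^p\lesssim\frac{M(z)^{kp}}{\Gamma(z)}\int|F(\z)|^p\left(\frac{\delta(\z)}{\delta(z)}\right)^{kp}|\phi_z(\z)|^s\,d\sigma(\z).
$$
Put $d\lambda_*=\Gamma M^{-kp}\,d\tau$. The measure $M^{kp}\Gamma^{-1}(\sigma+\lambda_*)=\lambda/\Gamma+\tau$ is uniformly bounded on the discs $\Delta(a,\frac12)$. Hence \eqref{FR} yields
$$
\int(F^\star)^p\,d(\sigma+\lambda_*)\lesssim\|F\|_\sigma^p,\quad F\in\H(\D).
$$
Testing with $F=\phi_a^s$ shows that $\lambda_*$ is $\sigma$-Carleson. Moreover, Proposition~\ref{pr:improve} applies with $\mu=\sigma$ and $\Phi=1$. It gives (b) for $j=0$ and all $q<p$ close to $p$.

Fix such a $q$, and let $H\in A^p_{\delta^{kp}\sigma}$. Apply the estimate just proved to $F_H\phi_z^{s/q}$. By \eqref{FH} and \eqref{max}, the hypothesis of \eqref{star} holds with $t=q$ and $A=C\Gamma(z)\M_\sigma(|F_H|^q)(z)$. Thus $(H^\star)^q\lesssim\rho^{kq}\M_\sigma(|F_H|^q)$, and Lemma~\ref{le:A} gives
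$$
\int(H^\star)^p\delta^{kp}\,d\sigma\lesssim\int\left(\M_\sigma(|F_H|^q)\right)^{p/q}d\lambda\lesssim\|F_H\|_\sigma^p\lesssim\|\delta^kH\|^p_\sigma.
$$
So Proposition~\ref{pr:improve} also applies to $\mu=\delta^{kp}\sigma$, and $K_\mu\lesssim\rho^{kp}/\Gamma$ by \eqref{Kk}. Using Lemma~\ref{le:potential}, write
\begin{equation}\label{rho}
\log\rho=\Re G+P+O(1).
\end{equation}
By \eqref{P}, the zero-free function $\Phi=(e^{G+P(a)}\phi_a^s)^k$ satisfies $|\Phi|\lesssim\rho^k$ and $|\Phi(a)|\asymp\rho(a)^k$. It belongs to $A^p_\mu$ because $\lambda$ is finite. For all $q$ close to $p$, the proposition gives
$$
|H(a)|^q\rho(a)^{k(p-q)}\lesssim\frac{\rho(a)^{kp}}{\Gamma(a)}\int|H|^q\rho^{k(p-q)}\delta^{kp}\,d\sigma,
$$
which is (b) for $j=k$.

\smallskip
\emph{Step 3: proof of} (c). Fix $j<k$ and a set $\Omega$ as in \eqref{iso}. Put
$$
\Theta=e^{-\Re g}\rho^{-j},\qquad u=\min\{1,d_\rho(\cdot,\D\setminus\Omega)\}.
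$$
Then $w_j\,dA\asymp\Theta^p\Gamma\,d\tau$. The function $u$ equals one on $\Omega\setminus\partial_\rho\Omega$, is locally constant off $\partial_\rho\Omega$, and satisfies $|\nabla u|\le\rho$. With $G$ as in \eqref{rho}, define
$$
v(z)=\int\frac{\overline\partial u(\z)}{z-\z}\,e^{(g+jG)(z)-(g+jG)(\z)}\,\phi_\z(z)^{2s}\,dA(\z).
$$
Then $v$ is continuous and $\overline\partial v=\overline\partial u$, so $h=u-v$ is analytic. By \eqref{P},
$$
\Theta(z)|v(z)|\lesssim\int_{\partial_\rho\Omega}\frac{\Theta(\z)M(\z)}{\delta(\z)|z-\z|}\,|\phi_\z(z)|^s\,dA(\z).
$$
Let $(a_n)$ be a maximal sequence with $|b_{a_n}(a_m)|\ge\frac14$ for $n\ne m$. The discs $\Delta_n=\Delta(a_n,\frac14)$ cover $\D$. Let $c_n$ be the supremum of $\Theta M$ on $\Delta_n\cap\partial_\rho\Omega$, or zero if this set is empty. The finite sum $\Psi=\sum c_n|\phi_{a_n}|^s$ satisfies
\begin{equation}\label{Psi}
\Theta(z)\Big(\sup_{B(z)}|v|+\osc u(z)\Big)\lesssim\Psi(z),\quad z\in\D.
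\end{equation}
For the first term, use $\int_{\Delta_n}|z-\z|^{-1}\,dA(\z)\lesssim\delta(a_n)$. For the second, note that $\osc u(z)=0$ unless $B(z)$ meets $\partial_\rho\Omega$.

Applying \eqref{cauchy} to $h-u(z)$, we get $|h^{(i)}|\lesssim\rho^i\Psi/\Theta$ for $1\le i\le k$. Also $|h(0)|=|v(0)|\lesssim\Psi(0)\lesssim\inf\Psi$. Let $f=e^gF$ satisfy $f^{(j)}=h$ and $f^{(i)}(0)=0$ for $i<j$. Then \eqref{LP} gives $\|F\|_\sigma^p\lesssim\int\Psi^p\,d\lambda$. By \eqref{cauchy} and \eqref{Psi}, $\Theta(z)u(z)\lesssim\sup_{B(z)}|F|+\Psi(z)$. Hence, by \eqref{embedding},
\begin{equation}\label{first}
\int(\Theta u)^p\,d\lambda_*\lesssim\int\Psi^p\,d\lambda',\qquad\lambda'=\lambda+\lambda_*.
\end{equation}

Next we show that, for some $N_1\ge0$,
\begin{equation}\label{second}
\int\Psi^p\,d\lambda'\lesssim\sum_nc_n^p\,\Gamma(a_n)M(a_n)^{N_1}.
\end{equation}
If $p\le1$, this holds with $N_1=0$ by the subadditivity of $t\mapsto t^p$. Let $p>1$ and $p'=p/(p-1)$. By \eqref{harnack}, $\Gamma(a_n)M(a_n)^{-3kp}\lesssim\lambda_*(\Delta(a_n,\frac18))$. So the measure with masses $\Gamma(a_n)M(a_n)^{-3kp}$ at the points $a_n$ is $\sigma$-Carleson. For $\eta\ge0$ in the unit ball of $L^{p'}_{\lambda'}$, the estimate \eqref{max}, H\"older's inequality and Lemma~\ref{le:A} give
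$$
\int\Psi\eta\,d\lambda'\lesssim\sum_nc_n\Gamma(a_n)\M_{\lambda'}\eta(a_n)\lesssim\Big(\sum_nc_n^p\,\Gamma(a_n)M(a_n)^{3kp(p-1)}\Big)^{1/p}.
$$
This proves \eqref{second}.

Put $N=p+3N_1+2$ and $W=\Theta^p\Gamma M^N/\delta^2$. If $c_n\ne0$, choose $\z_n\in\Delta_n\cap\partial_\rho\Omega$ with $\Theta(\z_n)M(\z_n)\ge c_n/2$, and choose $\xi_n\in\partial\Omega\cap B(\z_n)$. Then $\tau(B(\xi_n))\asymp M(\z_n)^{-2}$, and $M(a_n)\lesssim M(\z_n)^3$ by \eqref{harnack}. So the $n$th term in \eqref{second} is at most a constant times $W(B(\xi_n))$. The balls $B(\xi_n)$ lie in $\partial_\rho\Omega$. They have bounded overlap, since each lies within a bounded hyperbolic distance of $a_n$. Thus \eqref{first} and \eqref{second} give, for every $T$,
\begin{equation}\label{low}
W(\Omega\cap\{M\le2T\})\le C(T)\,W(\partial_\rho\Omega).
\end{equation}

It remains to treat the region where $M$ is large. On $\{M\ge2\}$, regard $X=1/g'$ as a planar vector field. Then $|X|\le2/\rho$ and $X\cdot\nabla\Re g=1$, while $|\operatorname{div}X|\lesssim\epsilon$ by \eqref{harnack}. By \eqref{slow} and the tameness of $\Gamma$ and $\delta$, we have $|\nabla(\log W+p\Re g)|\lesssim\epsilon\rho$. Hence we can fix $T>2$ so that
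$$
-\operatorname{div}(WX)=(p+O(\epsilon))W\ge\tfrac p2W\quad\text{on }\{M>T\}.
$$
Let $\chi=\min\{1,(M/T-1)_+\}$. Its gradient is $O(\rho)$ and vanishes where $M>2T$. Integration by parts gives
$$
\frac p2\int u\chi W\,dA\le\int WX\cdot\nabla(u\chi)\,dA\lesssim W(\partial_\rho\Omega)+W(\Omega\cap\{M\le2T\}).
$$
Together with \eqref{low}, this shows that $W(\Omega)\lesssim W(\partial_\rho\Omega)$. So $W$ is $\rho$-isoperimetric. By \eqref{slow}, Lemma~\ref{le:iso}(i) applies with $L=M^N$, and $w_j\asymp W/L$ is $\rho$-isoperimetric as well.
\end{proof}

The next proof is independent of Theorem~\ref{th:main}.

\begin{proof}[Proof of Theorem~\ref{th:example}]
The function $\psi$ maps $\D$ conformally onto the quadrant $Q=\{x>0,\ y>0\}$, and $\psi(0)=1+i$. On $Q$, put $d=\min\{x,y\}$ and $W=e^{-x-y-d}$. By Koebe's theorem, $\delta|\psi'|\asymp d\circ\psi$. So \eqref{LP} with $k=1$ is equivalent to
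\begin{equation}\label{quadrant}
\int_Q|F|^pW\,dA\asymp|F(1+i)|^p+\int_Q|F'|^pd^pW\,dA
\end{equation}
for all $F$ analytic in $Q$.

Suppose that the left side is finite. Let $d(\z)>1$, and let $\z_*$ be the reflection of $\z$ in the nearest side of $Q$. The function
$$
v(\xi)=|F(\xi)|^pe^{-x-y}|\xi-\z_*|^{-3},\quad\xi=x+iy\in Q,
$$
is logarithmically subharmonic. Mean values over discs of radius $\frac14$ show that $\log v(\xi)\le C(F)+|\xi|$ in the quadrant $\{d\ge\frac34\}$, and that $v\lesssim\int_{\{1/2<d<1\}}v\,dA$ on its boundary. By the Phragm\'en--Lindel\"of principle, the latter bound also holds at $\z$. Since $|\z-\z_*|=2d(\z)$ and $|\xi-\z_*|\gtrsim1+|\xi-\z|$, this means that
$$
|F(\z)|^pW(\z)\lesssim d(\z)^3e^{-d(\z)}\int_{\{1/2<d<1\}}\frac{|F(\xi)|^pW(\xi)}{(1+|\xi-\z|)^3}\,dA(\xi).
$$
Multiplying by $d(\z)^p$ and integrating over $\{d>1\}$, we obtain
\begin{equation}\label{hardy}
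\int_Q|F|^p\max\{d,1\}^pW\,dA\lesssim\int_Q|F|^pW\,dA.
\end{equation}
Cauchy's estimates on the discs of radius $\frac12\min\{d,1\}$ show that the right side of \eqref{quadrant} is dominated by the left side of \eqref{hardy}. This proves one half of \eqref{quadrant}.

For the other half, cover $Q$ by the squares $R_c$ of side $2$ centred at the points $c\in\N+i\N$. The Schwarz--Christoffel map of $\D$ onto a square has Jacobian $C|1-z^4|^{-1}$, which is a Bekoll\'e--Bonami $B_2$ weight. Such weights satisfy \eqref{LP} by \cite[Theorem~3.1]{AC}. By Koebe's theorem, therefore,
$$
\int_{R_c}|F-F(c)|^p\,dA\lesssim J(c):=\int_{R_c}|F'|^pd^p\,dA.
$$
In particular, $|F(c)-F(c')|^p\lesssim J(c)+J(c')$ when $|c-c'|=1$. Join each $c$ to $1+i$ by a path $c=c_0,c_1,\dots$ in which each step lowers one coordinate by one. Then
$$
\int_{R_c}|F|^p\,dA\lesssim|F(1+i)|^p+\sum_n(n+1)^{2p}J(c_n).
$$
We have $W(c)\le e^{-n}W(c_n)$, and a given centre occurs as $c_n$ for at most $n+1$ centres $c$. Multiplying by $W(c)$ and summing over $c$ completes the proof of \eqref{quadrant}.

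Finally, $|1-z|^{-1}\lesssim1+|\psi(z)|^2$, so $|1-z|^{-s}\om$ is integrable for every $s>0$. Hence $\int|\phi_r|^s\om\,dA\asymp(1-r)^s$ for $0<r<1$. For a doubling weight, these integrals are comparable to one another for all large $s$. So no doubling weight induces an equivalent norm.
\end{proof}

\section{Spectra of integration operators}\label{sec:spectra}

The reduction of the resolvent to a Littlewood--Paley formula in the proof below is due to Aleman and Constantin \cite{AC}.

\begin{proof}[Proof of Theorem~\ref{th:spectrum}]
We have shown that $g$ satisfies (a)--(c) with $k=1$.

(i) By \eqref{LP}, $\|T_\vp(e^gF)\|_{A^p_\om}\asymp\|\delta\vp'F\|_\sigma$. If $|\vp'|\lesssim\rho$, this is dominated by $\|F\|_\sigma$, by \eqref{embedding} with $j=0$ and $\lambda'=\lambda$. Conversely, if $T_\vp$ is bounded, then \eqref{Kk} with $H=\vp'\phi_a^s$ and $\z=a$ gives $|\vp'(a)|\lesssim\rho(a)$.

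(ii) Put $\om_\alpha=e^{p\Re(\vp/\alpha)}\om$, $g_\alpha=g-\vp/\alpha$ and $\rho_\alpha=|g_\alpha'|+1/\delta$. If $f=e^{\vp/\alpha}u$ and $h=\alpha f-T_\vp f$, then $h(0)=\alpha f(0)$ and $h'=\alpha e^{\vp/\alpha}u'$. Thus $\alpha-T_\vp$ is a bijection of $\H(\D)$, and
$$
\|f\|^p_{A^p_\om}=\int|u|^p\om_\alpha\,dA,\qquad\|h\|^p_{A^p_\om}\asymp|u(0)|^p+\int|u'|^p\delta^p\om_\alpha\,dA.
$$
So $\alpha$ belongs to the resolvent set if and only if $\om_\alpha$ is integrable and satisfies \eqref{LP} with $k=1$.

Assume that $\om_\alpha$ is integrable. The pair $(\om_\alpha,g_\alpha)$ satisfies \eqref{gauge} with the same weight $\sigma$, and $\rho_\alpha\lesssim\rho$ by (i). If $\om_\alpha$ satisfies \eqref{LP}, then \eqref{Kk} for this pair, with $H=g'\phi_a^s$, gives
$$
|g'(a)|^p\lesssim\frac{\rho_\alpha(a)^p}{\Gamma(a)}\int|\phi_a|^{sp}\,d\lambda\lesssim\rho_\alpha(a)^p.
$$
Hence $\rho_\alpha\asymp\rho$ is necessary. When it holds, $|g_\alpha''|\lesssim\rho^2$ by \eqref{cauchy}, and the pair $(\om_\alpha,g_\alpha)$ inherits (a) and (b) from $(\om,g)$. By Theorem~\ref{th:main} and its proof, $\om_\alpha$ then satisfies \eqref{LP} exactly when $w=e^{p\Re(\vp/\alpha)}w_0$ is $\rho_\alpha$-isoperimetric. The function $w$ is essentially constant on $d_\rho$-balls of bounded radius. Covering $\partial\Omega$ by balls centred at a maximal separated subset, we get $w(\partial_{\rho_\alpha}\Omega)\asymp w(\partial_\rho\Omega)$. So $w$ is $\rho_\alpha$-isoperimetric if and only if it is $\rho$-isoperimetric.
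\end{proof}

\end{document}
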